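\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\SmComp}{\mathrm{SmComp}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\HSh}{\mathrm{HSh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
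\DeclareMathOperator*{\colim}{colim}

\title[Compactly supported extensions via function fields]{Compactly supported extensions of functors via function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cohomology theory of compact varieties that satisfies descent for abstract blowups has a unique compactly supported extension to all varieties. In characteristic zero it is enough to give the theory on smooth compact varieties. Kuijper proved this by comparing $\infty$-categories of hypersheaves. We give a short proof that uses no Grothendieck topology. Both extensions are given by a formula, and their descent properties are checked on points with values in function fields. The target $\infty$-category need not have infinite limits or any colimits.
\end{abstract}

\maketitle

\section{Introduction}

The compactly supported cohomology of a variety $U$ is the cohomology of a compactification $X$ relative to its boundary. For a contravariant functor $F$ from compact varieties to a stable $\infty$-category, this suggests the formula
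\begin{equation}\label{eq:naive}
F_c(U)=\fib\bigl(F(X)\to F(X\setminus U)\bigr).
\end{equation}
When does this define a functor of $U$? Comparing two compactifications leads to \emph{abstract blowup squares}. These are squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
E \arrow[r] \arrow[d] & Y \arrow[d,"p"]\\
C \arrow[r] & X
\end{tikzcd}
\end{equation}
in which $C$ is closed in $X$, the morphism $p$ is proper, $E=p^{-1}(C)$, and $Y\setminus E\to X\setminus C$ is an isomorphism. If $F$ takes such squares to pullbacks, then \eqref{eq:naive} is independent of $X$ up to equivalence. The difficulty is to make these equivalences coherent.

Kuijper \cite{Kui} showed that this can be done in a unique way. She also showed that, in characteristic zero, $F$ need only be given on smooth compact varieties. Among her applications are the weight complex and the weight filtrations of Gillet and Soul\'e \cite{GS}. The purpose of this paper is to give a direct proof of her theorem.

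\subsection{Main result}
Fix a field $k$. Let $\Comp$ be the category of compact varieties over $k$, and $\SmComp$ the full subcategory of smooth ones. The category $\Span$ has all varieties as objects. A morphism $X\dashrightarrow Y$ in it consists of an open subvariety $V\subseteq X$ and a proper morphism $V\to Y$, and these compose as partially defined maps. Thus $\emptyset$ is a zero object of $\Span$, and $\Comp$ is a subcategory which is not full. An open subvariety $U\subseteq X$ gives a \emph{localisation square} in $\Span$:
\begin{equation}\label{eq:loc}
\begin{tikzcd}
X\setminus U \arrow[r] \arrow[d,dashed] & X \arrow[d,dashed]\\
\emptyset \arrow[r] & U.
\end{tikzcd}
\end{equation}

We call the following squares \emph{distinguished}:
\begin{itemize}
\item in $\SmComp$, the squares \eqref{eq:square} in which $Y$ is the blowup of $X$ along a smooth centre $C$, which may contain components of $X$;
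\item in $\Comp$, the abstract blowup squares;
\item in $\Span$, the abstract blowup squares and the localisation squares.
\end{itemize}
A contravariant functor $F$ from one of these categories to an $\infty$-category $\C$ is \emph{excisive} if $F(\emptyset)$ is terminal and $F$ takes distinguished squares to pullbacks. We write $\Exc(-;\C)$ for the $\infty$-category of such functors. For $\C$ pointed, a functor on $\Span$ has the \emph{localisation property} if $F(\emptyset)=0$ and $F$ takes the squares \eqref{eq:loc} to pullbacks, that is, if each $F(U)\to F(X)\to F(X\setminus U)$ is a fibre sequence.

\begin{thm}\label{thm:main}
Let $\C$ be an $\infty$-category with finite limits.
\begin{itemize}
\item[(i)] If $k$ has characteristic zero, restriction is an equivalence
\[\Exc(\Comp;\C)\xrightarrow{\ \sim\ }\Exc(\SmComp;\C).\]
\item[(ii)] If $\C$ is pointed, then over any field restriction is an equivalence
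\[\Exc(\Span;\C)\xrightarrow{\ \sim\ }\Exc(\Comp;\C).\]
\item[(iii)] If $\C$ is stable, a functor $\Span^\op\to\C$ is excisive if and only if it has the localisation property.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.2]{Kui} and the unstable versions stated after it. There $\C$ is assumed complete in (i), and complete and cocomplete in (ii). The weaker hypothesis admits, for example, the stable $\infty$-category of bounded complexes of Chow motives. In Section \ref{sec:applications} we recover the formulation in terms of hypersheaves \cite[Theorem 7.2]{Kui} and the version of (ii) over a Noetherian base.

\begin{rmk}
The first general extension criterion of this kind is due to Guill\'en and Navarro Aznar \cite{GN}, who use cubical hyperresolutions. The proof in \cite{Kui} rests on Voevodsky's cd-structures \cite{Voe1,Voe2}. It adapts his theory to categories with a zero object, verifies completeness, regularity and a dimension condition on four sites, and then compares the sites; see \cite{Kui2} for an axiomatic version of (ii). None of these steps is needed in our proof of Theorem \ref{thm:main}.

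Two of our ingredients have clear precedents. Passing to the colimit over all modifications of a scheme, and treating the centres by induction on dimension, is the method by which Elmanto, Hoyois, Iwasa and Kelly bound the homotopy dimension of the cdh topos \cite[\S2.4]{EHIK}. Lemma \ref{lem:conservative} is an elementary instance of it. The presheaf $U^+$ below is a non-additive analogue of the sheaf $\mathbb Z^c(U)$ with which Friedlander and Voevodsky define cdh cohomology with compact support \cite{FV}. What we add is the observation that, on compact varieties, such colimits reduce both (i) and (ii) to statements about sets of field-valued points.
\end{rmk}

\subsection{Outline of the argument}
Suppose $\C$ is complete, so that a functor $F$ can be evaluated on any presheaf by taking a limit. The inverses of the two restriction functors are then given by
\[
X\mapsto F\bigl(\Hom(-,X)|_{\SmComp}\bigr)
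\qquad\text{and}\qquad
U\mapsto \fib\bigl(F(U^+)\to F(*)\bigr).
\]
Here $U^+=\Hom_{\Span}(-,U)|_{\Comp}$ plays the role of a one-point compactification. These formulas involve no choices, so there is no coherence to check. We only have to show that they define excisive extensions of $F$.

For a function field $K$, define the stalk of a presheaf at $K$ as the colimit of its values on the compact models of $K$. The two presheaves above have stalks $X(K)$ and $U(K)\sqcup\{0\}$, and distinguished squares visibly give pushouts of these sets. It therefore suffices to show that an excisive functor inverts every map of presheaves that is an equivalence on stalks. This takes one induction on dimension, which is the same for $\SmComp$ and for $\Comp$.

We compute the stalks in Section \ref{sec:stalks}, carry out the induction in Section \ref{sec:generic}, and prove Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:applications} is not needed for that proof.

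\subsection{Conventions}
Varieties are reduced separated $k$-schemes of finite type, and compact means proper over $k$. Closed subsets and fibre products carry their reduced structure, and $\dim\emptyset=-1$. Presheaves take values in spaces, sets are regarded as discrete spaces, and all limits and colimits are $\infty$-categorical. We write $y_X$ for the presheaf represented by $X$.

We use Nagata's theorem that every variety is open in a compact one \cite{Con}. In characteristic zero we also use two forms of Hironaka's theorem \cite{Hir}; compare \cite[Definition 3.4]{FV}.
\begin{itemize}
\item[(H1)] Every integral compact variety receives a birational morphism from a smooth integral compact variety.
\item[(H2)] Let $T\to X$ be a birational morphism of integral compact varieties, with $X$ smooth. There is a sequence $X_n\to\dots\to X_0=X$ of blowups in smooth nowhere dense centres whose composite factors through $T$.
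\end{itemize}

\section{Models and stalks}\label{sec:stalks}

In this section and the next, $\X$ is either $\Comp$ or $\SmComp$. In the second case $k$ is assumed to have characteristic zero.

\begin{defn}
A \emph{function field} is a finitely generated extension $K$ of $k$. A \emph{model} of $K$ is an integral compact variety $T$ with a point $\eta_T\in T(K)$ that identifies $K$ with the function field of $T$. A model $T'$ \emph{dominates} $T$ if there is a morphism $T'\to T$ taking $\eta_{T'}$ to $\eta_T$. Such a morphism is unique and birational. We write $M(K)$ for the category of models that lie in $\X$, with these morphisms.

A morphism in $M(K)$ is \emph{elementary} if it is the morphism $p$ of a distinguished square \eqref{eq:square} in $\X$ with $\dim C<\dim X$ and $\dim E<\dim X$. For $X$ in $M(K)$, let $M(X)\subseteq M(K)$ be the full subcategory of models that dominate $X$ through a finite composite of elementary morphisms.
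\end{defn}

\begin{lem}\label{lem:models}
Let $K$ be a function field.
\begin{itemize}
\item[(a)] If $X$ is compact and $x\in X(K)$, there are $T$ in $M(K)$ and $f\colon T\to X$ with $f(\eta_T)=x$.
\item[(b)] The category $M(K)$ is cofiltered.
\item[(c)] For $X$ in $M(K)$, every object of $M(K)$ is dominated by an object of $M(X)$. Hence $M(X)^\op$ is filtered and cofinal in $M(K)^\op$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), choose any model $T_0$ of $K$, and let $T$ be the closure of the image of $(\eta_{T_0},x)\colon\Spec K\to T_0\times X$. The function field of $T$ lies between that of $T_0$ and $K$, so $T$ is a model. If $\X=\SmComp$, replace $T$ by a resolution, using (H1).

In particular $M(K)$ is non-empty. Applying (a) to the point $(\eta_T,\eta_{T'})$ of $T\times T'$ gives a model dominating both $T$ and $T'$, which proves (b).

By (b), it suffices to prove (c) for a model dominating $X$. If $\X=\Comp$, every morphism of models is elementary, being an isomorphism over a dense open. If $\X=\SmComp$, apply (H2).
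\end{proof}

\begin{defn}
The \emph{stalk} at $K$ of a presheaf $P$ on $\X$ is
\[P_K=\colim_{T\in M(K)^\op}P(T).\]
A map of presheaves is a \emph{generic equivalence} if it induces an equivalence on stalks at every function field.
\end{defn}

As the colimit is filtered, $P\mapsto P_K$ preserves colimits and finite limits.

For a compact variety $X$, let $h_X$ be the presheaf $\Hom_{\Comp}(-,X)$ restricted to $\X$. For any variety $U$, let $U^+$ be the presheaf $\Hom_{\Span}(-,U)$ restricted to $\Comp$; whenever it appears we take $\X=\Comp$. Note that $\emptyset^+=*$, and that $\emptyset^+\to U^+$ picks out the zero morphisms.

\begin{lem}\label{lem:points}
Evaluation at the points $\eta_T$ gives natural bijections
\[(h_X)_K\cong X(K)\qquad\text{and}\qquad (U^+)_K\cong U(K)\sqcup\{0\}.\]
Here a span $U\supseteq V\to U'$ acts by $V(K)\to U'(K)$ on $V(K)$, and sends all other elements to $0$.
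\end{lem}
\begin{proof}
The first map is surjective by Lemma \ref{lem:models}(a). It is injective because a morphism from an integral variety to a separated one is determined by its value at the generic point.

The second map sends a span $T\supseteq V\xrightarrow{f}U$ to $f(\eta_T)$ if $V\neq\emptyset$, and to $0$ otherwise. This is compatible with domination and natural in $U$. Given $x\in U(K)$, choose a compact $X$ containing $U$ as an open subvariety, and extend $x$ to $f\colon T\to X$ by Lemma \ref{lem:models}(a). Then $T\supseteq f^{-1}(U)\to U$ is a span with value $x$, so the map is surjective.

For injectivity, we show that a span $T\supseteq V\to U$ with $V\ne\emptyset$ is determined by its value $x$. Its graph $V\to T\times U$ is an immersion. The graph is also proper, because $V\to U$ is proper and $T\times U\to U$ is separated. So it identifies the integral variety $V$ with the closure of the image of $(\eta_T,x)$, and this closure determines the span.
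\end{proof}

\begin{lem}\label{lem:pushouts}
The following maps are generic equivalences:
\begin{itemize}
\item[(a)] $h_C\sqcup_{h_E}h_Y\to h_X$, for an abstract blowup square \eqref{eq:square} of compact varieties;
\item[(b)] $C^+\sqcup_{E^+}Y^+\to X^+$, for a distinguished square in $\Span$ with corners labelled as in \eqref{eq:square};
\item[(c)] $h_X\sqcup *\to X^+$, for a compact variety $X$.
\end{itemize}
\end{lem}
\begin{proof}
Part (c) is immediate from Lemma \ref{lem:points}. For (a) and (b), the stalks at $K$ form a square of sets whose horizontal maps are injective. Such a square is a pushout of spaces if its right-hand map restricts to a bijection between the complements of the two images. For an abstract blowup square these complements are $(Y\setminus E)(K)$ and $(X\setminus C)(K)$. For the localisation square \eqref{eq:loc} they are both $U(K)$.
\end{proof}

\section{Generic equivalences}\label{sec:generic}

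Let $\C$ be a complete, locally small $\infty$-category. By \cite[Theorem 5.1.5.6]{HTT}, a functor $F\colon\X^\op\to\C$ extends uniquely to a functor $\PSh(\X)^\op\to\C$ that takes colimits of presheaves to limits. We denote the extension by $F$ as well, so that
\[F(P)=\lim_{y_T\to P}F(T).\]
If $F$ takes values in spaces, then $F(P)=\Map(P,F)$.

\begin{prop}\label{prop:key}
If $F\colon\X^\op\to\C$ is excisive and $u\colon P\to Q$ is a generic equivalence, then $F(Q)\to F(P)$ is an equivalence.
\end{prop}

The proof follows the next lemma.

\begin{lem}\label{lem:conservative}
A generic equivalence $f\colon F\to G$ between excisive presheaves on $\X$ is an equivalence.
\end{lem}
\begin{proof}
We show that $f(X)$ is an equivalence by induction on $d=\dim X$. For $X=\emptyset$ both sides are contractible. Let $d\geq0$.

Suppose first that $X$ is integral, with function field $K$. All models of $K$ have dimension $d$. For a morphism $T'\to T$ in $M(K)$, consider the square
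\begin{equation}\label{eq:compare}
\begin{tikzcd}
F(T) \arrow[r] \arrow[d] & F(T') \arrow[d]\\
G(T) \arrow[r] & G(T').
\end{tikzcd}
\end{equation}
If $T'\to T$ is elementary, with left-hand column $E\to C$, then $f(C)$ and $f(E)$ are equivalences by induction. Excision for $F$ and for $G$ gives
\[F(T)\simeq F(C)\times_{F(E)}F(T')\simeq G(C)\times_{G(E)}F(T')\simeq G(T)\times_{G(T')}F(T'),\]
so \eqref{eq:compare} is a pullback. By pasting, it is a pullback for every composite of elementary morphisms. Hence the natural map
\[F(X)\to G(X)\times_{G(T)}F(T)\]
is an equivalence for all $T$ in $M(X)$. Take the colimit over $M(X)^\op$. Filtered colimits of spaces commute with pullbacks, so Lemma \ref{lem:models}(c) gives
\[F(X)\simeq G(X)\times_{G_K}F_K.\]
Since $f_K$ is an equivalence, so is $f(X)$.

If $X$ is reducible, let $Y$ be one irreducible component, $C$ the union of the others, and $E=Y\cap C$. These form a distinguished square \eqref{eq:square}; in $\SmComp$ we have $E=\emptyset$, and $Y$ is the blowup of $X$ along $C$. As $\dim E<d$, we conclude by induction on the number of components.
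\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The functors $\Map_\C(c,-)$ preserve limits and jointly detect equivalences. We may therefore assume that $F$ takes values in spaces.

Let $\Sigma$ consist of the map from the initial presheaf to $y_\emptyset$, together with the maps $y_C\sqcup_{y_E}y_Y\to y_X$ for the distinguished squares in $\X$. The $\Sigma$-local presheaves are exactly the excisive ones. By \cite[Proposition 5.5.4.15]{HTT}, their inclusion into $\PSh(\X)$ has a left adjoint $L$, and each unit map $P\to LP$ lies in the smallest class of maps that contains $\Sigma$ and is closed under cobase change, colimits and two-out-of-three.

The generic equivalences have these closure properties, since stalks preserve colimits. They include $\Sigma$, by Lemma \ref{lem:pushouts}(a) and because $y_\emptyset$ has empty stalks. So $P\to LP$ and $Q\to LQ$ are generic equivalences, and therefore so is $Lu$. By Lemma \ref{lem:conservative}, $Lu$ is an equivalence. Since $F$ is $\Sigma$-local, $\Map(u,F)\simeq\Map(Lu,F)$ is an equivalence too.
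\end{proof}

\section{Main result}\label{sec:main}

Let $j\colon\X\to\Y$ be one of the inclusions $\SmComp\to\Comp$ (in characteristic zero) and $\Comp\to\Span$. The restriction functor $j^*$ preserves excisive functors. We first show that it loses no information, and then construct its inverse when $\C$ is complete.

\begin{lem}\label{lem:generation}
Let $G,G'\colon\Y^\op\to\D$ be excisive functors to an $\infty$-category $\D$.
\begin{itemize}
\item[(a)] A map $G\to G'$ is an equivalence if its restriction to $\X$ is.
\item[(b)] If $j^*G$ takes values in a full subcategory of $\D$ that is closed under equivalences and pullbacks, then so does $G$.
\end{itemize}
\end{lem}
\begin{proof}
In both parts, the objects of $\Y$ at which the conclusion holds form a class that contains $\X$. This class contains the lower right corner of a distinguished square whenever it contains the other three corners. We show that any such class is all of $\Y$.

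For $\Y=\Span$, choose $X$ compact in \eqref{eq:loc}, using Nagata's theorem. For $\Y=\Comp$ we use induction on dimension. Given $X\neq\emptyset$, let $Y$ be the disjoint union of resolutions of its irreducible components. Then $Y\to X$ is an isomorphism over a dense open whose preimage is dense in $Y$. This gives a square \eqref{eq:square} with $Y$ smooth and with $C$ and $E$ of smaller dimension than $X$.
\end{proof}

For $\C$ complete and locally small, restriction of arbitrary functors has a right adjoint $j_*$, the right Kan extension. In the notation of Section \ref{sec:generic} it is given by
\[(j_*F)(Y)=F(j^*y_Y),\]
and the counit at an object $X$ of $\X$ is induced by $y_X\to j^*y_{j(X)}$.

\begin{lem}\label{lem:smooth}
Theorem \ref{thm:main}(i) holds for $\C$ complete and locally small. The inverse of restriction is $j_*$.
\end{lem}
\begin{proof}
Let $F$ be excisive on $\SmComp$, so that $(j_*F)(X)=F(h_X)$. The counit $j^*j_*F\to F$ is an equivalence because $j$ is fully faithful. In particular $(j_*F)(\emptyset)$ is terminal. By Lemma \ref{lem:pushouts}(a) and Proposition \ref{prop:key}, $j_*F$ takes abstract blowup squares to pullbacks. Hence $j_*F$ is excisive.

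Now let $G$ be excisive on $\Comp$. By a triangle identity, the unit $G\to j_*j^*G$ restricts to an equivalence on $\SmComp$. It is therefore an equivalence, by Lemma \ref{lem:generation}(a).
\end{proof}

\begin{lem}\label{lem:span}
Theorem \ref{thm:main}(ii) holds for $\C$ pointed, complete and locally small. The inverse of restriction sends $F$ to the functor
\[F_c(U)=\fib\bigl(F(U^+)\to F(*)\bigr).\]
\end{lem}
\begin{proof}
Since $\emptyset$ is initial in $\Span$, any $H\colon\Span^\op\to\C$ maps naturally to the constant functor with value $H(\emptyset)$. Write $\overline H$ for the fibre of this map. We have $(j_*F)(U)=F(U^+)$ and $\emptyset^+=*$, so $F_c=\overline{j_*F}$.

Let $F$ be excisive on $\Comp$. By Lemma \ref{lem:pushouts}(b) and Proposition \ref{prop:key}, $j_*F$ takes distinguished squares to pullbacks. Constant functors do the same, and hence so does the fibre $F_c$. As $F_c(\emptyset)=0$, the functor $F_c$ is excisive.

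For $X$ compact, Lemma \ref{lem:pushouts}(c) and Proposition \ref{prop:key} give an equivalence
\[F(X^+)\xrightarrow{\ \sim\ }F(X)\times F(*).\]
Its first component is the counit, and the fibre of its second component is $F_c(X)$. Therefore the natural composite
\[\varepsilon_F\colon j^*F_c\to j^*j_*F\to F\]
is an equivalence.

Now let $G$ be excisive on $\Span$. Since $G(\emptyset)=0$, we have $\overline G\simeq G$. Applying $H\mapsto\overline H$ to the unit $G\to j_*j^*G$ thus lifts the unit to a natural map $\theta_G\colon G\to(j^*G)_c$. By a triangle identity, $\varepsilon_{j^*G}\circ j^*\theta_G$ is the identity of $j^*G$. So $j^*\theta_G$ is an equivalence, and so is $\theta_G$ by Lemma \ref{lem:generation}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After enlarging the universe we may assume that $\C$ is small. In case (i) let $\D=\PSh(\C)$, and in case (ii) let $\D=\PSh(\C)_{*/}$. The Yoneda embedding gives a fully faithful functor $\C\to\D$ that preserves finite limits; in case (ii) we use that $\C\simeq\C_{0/}$ and that $0$ represents $*$. Thus $\Exc(-;\C)$ is the full subcategory of $\Exc(-;\D)$ on the functors with values in $\C$.

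By Lemma \ref{lem:smooth} or Lemma \ref{lem:span}, restriction is an equivalence $\Exc(\Y;\D)\to\Exc(\X;\D)$. By Lemma \ref{lem:generation}(b), an object of the source takes values in $\C$ if and only if its restriction does. This proves (i) and (ii).

For (iii) we argue as in \cite{Kui}. Let $F$ have the localisation property, and apply it to an abstract blowup square \eqref{eq:square}. The map from the fibre of $F(X)\to F(C)$ to the fibre of $F(Y)\to F(E)$ is the equivalence $F(X\setminus C)\to F(Y\setminus E)$. In a stable $\infty$-category this makes the square a pullback. The converse holds by definition.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Hypersheaves}
Besides our three categories, \cite{Kui} uses the subcategory $\Comp_0\subseteq\Span$ of compact varieties with the everywhere defined morphisms and the zero morphisms. Its distinguished squares are the abstract blowup squares.

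Let $\Y$ now be any of the four categories, with $k$ of characteristic zero if $\Y=\SmComp$. Give it the coarsest topology in which the two morphisms into the lower right corner of each distinguished square generate a covering sieve. For $\SmComp$ and $\Comp$, require also that the empty sieve covers $\emptyset$. These are the topologies of \cite{Kui}. A hypersheaf is a functor that satisfies descent for all hypercovers.

\begin{prop}\label{prop:sheaves}
For $\C$ complete and $F\colon\Y^\op\to\C$, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is a hypersheaf;
\item[(b)] $F$ is a sheaf;
\item[(c)] $F$ takes distinguished squares to pullbacks and, if $\Y$ is $\SmComp$ or $\Comp$, the object $F(\emptyset)$ is terminal.
\end{itemize}
\end{prop}

In particular all four sites are hypercomplete. For the three sites other than $\Comp$ this was left open in \cite[Remark 7.3]{Kui}.

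We define the stalks of a presheaf on $\Comp_0$ or $\Span$ by restricting it to $\Comp$. In both cases $y_U$ has stalks $U(K)\sqcup\{0\}$, so the proof of Lemma \ref{lem:pushouts} applies.

\begin{lem}\label{lem:sieves}
A map of presheaves of sets on $\Y$ is locally surjective if and only if it is surjective on all stalks.
\end{lem}
\begin{proof}
Call a sieve $R$ on $X$ \emph{full} if, for every $K$, each morphism $T\to X$ with $T$ in $M(K)$ lies in $R$ after composition with some $T'\to T$ in $M(K)$. A map $P\to Q$ is surjective on stalks if and only if, for each section of $Q$, the sieve on which that section lifts to $P$ is full. So we must show that the full sieves are the covering ones.

It follows from the definition that full sieves form a topology. This topology contains the generating sieves, by Lemma \ref{lem:pushouts} and because $h_\emptyset$ has empty stalks. Hence covering sieves are full.

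Conversely, let $R$ be a full sieve on $X$. We use repeatedly that a sieve on the lower right corner of a distinguished square covers if its pullbacks to the two adjacent corners do. By \eqref{eq:loc} we may assume that $X$ is compact, and we use induction on $\dim X$. For $X=\emptyset$, either every sieve covers, or $\emptyset$ is a zero object and the non-empty sieve $R$ is maximal. Otherwise we reduce to $X$ integral as in Lemma \ref{lem:conservative}. By fullness and Lemma \ref{lem:models}(c), $R$ contains a composite of elementary morphisms $X_n\to\dots\to X_0=X$. The pullback of $R$ to $X_n$ is maximal, and its pullback to each centre covers by induction. So its pullbacks to $X_{n-1},\dots,X_0$ cover in turn.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheaves}]
Applying the functors $\Map_\C(c,-)$, we may assume that $F$ takes values in spaces. Define $\Sigma$ as in the proof of Proposition \ref{prop:key}, but omit the map from the initial presheaf to $y_\emptyset$ when $\Y$ is $\Comp_0$ or $\Span$. Then (c) says that $F$ is $\Sigma$-local, and $\Sigma$ consists of generic equivalences.

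(a)$\Rightarrow$(b). A hypersheaf is local for all local weak equivalences \cite[Theorems 1.1--1.3]{DHI}, and in particular for covering sieves.

(b)$\Rightarrow$(c). Each map in $\Sigma$ is a map of presheaves of sets, since $y_E\to y_Y$ is a monomorphism, and it is bijective on stalks. By Lemma \ref{lem:sieves}, both the map and its diagonal are locally surjective. So sheafification inverts it.

(c)$\Rightarrow$(a). We claim that $F$ inverts generic equivalences. For $\SmComp$ and $\Comp$ this is Proposition \ref{prop:key}. For $\Comp_0$ and $\Span$ the same proof works once we know Lemma \ref{lem:conservative} for $\Sigma$-local presheaves. The induction in that lemma starts because $\emptyset$ is a retract of $\Spec k$, which makes $f(\emptyset)$ a retract of $f(\Spec k)=f_k$. The inductive step is unchanged and treats all compact varieties. The remaining varieties follow from \eqref{eq:loc} and Nagata's theorem. This proves the claim.

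A hypercover $U_\bullet\to y_X$ has locally surjective matching maps. Stalks preserve finite limits, so by Lemma \ref{lem:sieves} it induces a trivial Kan fibration on each stalk. Hence $|U_\bullet|\to y_X$ is a generic equivalence, and $F$ inverts it.
\end{proof}

\begin{cor}[{\cite[Theorem 7.2]{Kui}}]
Let $\C$ be complete and pointed. Write $\HSh$ for hypersheaves, with a subscript $\emptyset$ for those that vanish on $\emptyset$. The restriction functors
\[\HSh(\Span;\C)_\emptyset\to\HSh(\Comp_0;\C)_\emptyset\to\HSh(\Comp;\C)\]
are equivalences. In characteristic zero, so is $\HSh(\Comp;\C)\to\HSh(\SmComp;\C)$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:sheaves}, these are the $\infty$-categories of excisive functors. In view of Theorem \ref{thm:main}, it remains to treat $j\colon\Comp\to\Comp_0$. The proof of Lemma \ref{lem:span} applies with $j^*y_U$ in place of $U^+$: the stalks are the same, and $j^*$ detects equivalences because $j$ is bijective on objects.
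\end{proof}

\subsection{Noetherian bases}
Let $S$ be a Noetherian scheme. Replace varieties by separated $S$-schemes of finite type, not necessarily reduced, and read ``compact'' as ``proper over $S$''. In distinguished squares allow arbitrary closed subschemes, and take scheme-theoretic preimages.

\begin{prop}
Parts (ii) and (iii) of Theorem \ref{thm:main} hold over $S$.
\end{prop}
\begin{proof}
Nagata's theorem holds over $S$ \cite{Con}. Take the function fields to be those of integral proper $S$-schemes, regarded as fields over $S$. Call every morphism of models elementary; it belongs to an abstract blowup square in which $C$ and $E$ are strictly smaller closed subschemes of the two models. The arguments for (ii) and (iii) then go through as written, except for the induction on dimension in Lemma \ref{lem:conservative}.

To replace it, note first that $f(Z)$ is an equivalence as soon as $f$ is an equivalence on all integral closed subschemes of $Z$. This follows by Noetherian induction, using the abstract blowup square over $Z$ with $C=Z_{\mathrm{red}}$ and $Y=\emptyset$, and the squares that split off an irreducible component of a reduced scheme.

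For $X$ integral, with function field $K$ lying over $s\in S$, put
\[r(X)=\bigl(\overline{\{s\}},\ \operatorname{trdeg}(K/\kappa(s))\bigr).\]
Order these pairs lexicographically, with closed subsets ordered by inclusion. This order is well-founded because $S$ is Noetherian. The pair $r(X)$ depends only on $K$. It drops on passing to an integral closed subscheme $X'\subsetneq X$: either the generic point of $X'$ lies over a strict specialisation of $s$, or $X'_s\subsetneq X_s$ are integral schemes of finite type over $\kappa(s)$. So we may use induction on $r(X)$. The inductive hypothesis shows that $f(C)$ and $f(E)$ are equivalences for every elementary morphism in $M(K)$, which is all that the integral case of Lemma \ref{lem:conservative} requires.
\end{proof}

\end{document}
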